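# Outer billiards outside the regular octagon: a short proof of periodicity of almost all orbits, an explicit aperiodic orbit, and the set of periods

Claude

*Autonomous unpublished manuscript*

Subject: dynamical systems

**Abstract.** We give a short self-contained proof that the outer billiard outside the regular octagon has an aperiodic orbit and that almost all of its orbits are periodic. The same argument shows that the periods are exactly the positive multiples of 4, which corrects the list in arXiv:1712.01130.

Let $\gamma$ be a closed convex polygon, the *table*. From a point $p\notin\gamma$ draw the right-hand supporting line of $\gamma$. If it meets $\gamma$ in a single vertex $v$, put $Tp=2v-p$.

**Definition 1.** The partially defined injective map $T$ is the *outer billiard* outside $\gamma$.

**Definition 2.** A point $p$ is a *boundary point* if some iterate $T^np$, $n\in\mathbb Z$, does not exist. It is *periodic* if $T^np=p$ for some $n\ge1$, and the least such $n$ is its period $\operatorname{per}(p)$. The remaining points are *aperiodic*. We use the same terms for other partially defined injective maps.

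The system is due to B. Neumann and owes its popularity to J. Moser [7]. Their question whether an orbit can be unbounded was answered affirmatively by R. Schwartz [10]. Outside a regular polygon all orbits are bounded (see [5]), and one is led to the *periodicity problems*:

1. Is there an aperiodic point?
2. Is almost every point periodic?

S. Tabachnikov [13] solved both for the pentagon by renormalization. Renormalizations for the octagon were studied by N. Bedaride and J. Cassaigne [2] and by Schwartz [11, 12]. Theorems 1 and 2 below are those of F. Rukhovich [8]; see also [9]. More recently, A. Belyi, A. Kanel-Belov, Rukhovich and V. Timorin [3] solved the first problem for all regular polygons by means of scissors congruence invariants.

We prove the following for the outer billiard outside a regular octagon.

**Theorem 1.** *There is an aperiodic point.*

**Theorem 2.** *Almost every point outside the table is periodic.*

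**Theorem 3.** *The set of periods is $\{4,8,12,16,\dots\}$.*

Theorem 3 corrects the theorem with the same number in the arXiv version of [8]. The families listed there consist of the positive multiples of 8 and the numbers $4\cdot9^n$. All of these are periods, but $12,20,28,\dots$ are missing. An orbit of period 12 is checked directly in Remark 2. I have not compared the lists in the journal papers [8, 9].

The proof uses a map $f$ that exchanges two triangles. Maps of this type go back to A. Goetz [4]. The map $f$ and its threefold self-similarity are not new: in substance they occur in the torus map of R. Adler, B. Kitchens and C. Tresser [1] and in Schwartz's toy model [11, §6]. G. Hughes [6] observed the link between that torus map and outer billiards. Returning to a strip is the idea behind necklace dynamics [5] and the pinwheel map [11], and the piecewise translation $-T$ is used in [3]. The area count follows [13], and the aperiodic point is the fixed point of a contraction, as in [8].

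The simplification is that one identity, (4) below, reduces the entire exterior of the table to $f$ and counts the billiard steps exactly. It makes unnecessary the three-piece map and both first-return constructions of [8], as well as the separate renormalization of the pinwheel map in [11]. The self-similarity of $f$ is then read off from one triangle circumscribed about the table. No cited result, picture or computer calculation is used.

We begin with coordinates. Put the origin at the centre of $\gamma$, and choose oblique axes so that two adjacent sides lie on the lines $x=1$ and $y=1$. Rotations and similarities always refer to the original Euclidean metric. The rotation through $\pi/4$ taking the first side to the second is
$$R(x,y)=(\sqrt2\,x-y,\ x),\qquad R^4=-\mathrm{id}.$$
It commutes with $T$. After exchanging the names of the axes if necessary,
$$Tp=(2,2)-p\quad\text{on the sector } V=\{x>1,\ y<1\},$$
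and the domain of $T$ is the disjoint union of the eight sectors $R^iV$.

Put $\lambda=\sqrt2-1$, $e=(2,0)$, and
$$M=(-\lambda,-1),\quad L=(\lambda,-\lambda),\quad K=(1,\lambda),$$
$$O=(1,-1),\quad E=(0,-1),\quad F=(1,0).$$
The points $M$, $L=RM$, $K=RL$ are consecutive vertices of $\gamma$. The table is inscribed in the rhombus $Q=\{|x|<1,\ |y|<1\}$, and
$$Q\setminus\gamma=D\sqcup(-D),$$
where the *dart* $D$ is the open quadrilateral $OKLM$. The segment $LE$, which continues $KL$, cuts $D$ into the open triangles $A=KOE$ and $B=MEL$.

**Definition 3.** Let $a(z)=e-Rz$. The map $f$ equals $a$ on $A$ and $R$ on $B$.

The rotation $a$ takes $K,O,E$ to $O,M,F$, and $R$ takes $M,E,L$ to $L,F,K$. Thus $f$ is a bijection from $D\setminus LE$ to $D\setminus LF$. The centre of $a$ is $c=(2-\sqrt2,\ \sqrt2-2)$.

**Definition 4.** Let $\varphi(z)=c+\lambda\,\tau(z)$, where $\tau(x,y)=(x,\ \sqrt2\,x-y)$.

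The map $\tau$ is $R$ followed by the exchange of coordinates, so it is a reflection. Hence $\varphi$ is a similarity of ratio $\lambda$. Since $a$ fixes $c$ and has linear part $R^5$, and $R^5\tau=\tau R^3$, we have
$$a\varphi=\varphi R^3. \tag{1}$$

**Lemma 1.**

1. *The octagon $\varphi(\gamma)$ is inscribed in $A$, and*
$$A\setminus\varphi(\gamma)=\varphi(D)\sqcup a\varphi(D)\sqcup a^2\varphi(B),\qquad B=a^2\varphi(A).$$
2. *For $z\in D$, the points $f\varphi(z)=a\varphi(z)$ and $f^2\varphi(z)=a^2\varphi(z)$ exist and lie outside $\varphi(D)$. The point $f^3\varphi(z)$ exists if and only if $f(z)$ does, and then $f^3\varphi(z)=\varphi f(z)$.*

*Proof.* We have $R^3O=(1,1+\sqrt2)$ and $R^6E=(-\sqrt2,-1)$. Substitution gives
$$\varphi(O)=K,\qquad \varphi(M)=L,\qquad \varphi(F)=F,\qquad \varphi(R^6E)=E.$$

The side lines $x=1$, $y=-1$, $\sqrt2\,x-y=-1$ of $\gamma$ bound an open triangle $\Delta$ circumscribed about $\gamma$, with vertices $O$, $R^3O$, $R^6E$. The region between $\gamma$ and its two tangents from $O$ is $D$. The corresponding region for $E$ is $B$. Therefore
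$$\Delta\setminus\gamma=D\sqcup R^3D\sqcup R^6B.$$
By (1), $\varphi$ takes the vertices of $\Delta$ to $K$, $aK=O$ and $E$. So $\varphi(\Delta)=A$, and applying $\varphi$ gives the first equality. The map $a^2\varphi=\varphi R^6$ takes $K,O,E$ to $\varphi(M)=L$, $a^2K=M$ and $E$. This gives the second.

Part 1 shows that the first two steps from $\varphi(z)$ are given by $a$. There are three cases for the next step.

- If $z\in B$, then $a^2\varphi(z)\in A\setminus\varphi(D)$, and $f^3\varphi(z)=a^3\varphi(z)=\varphi(R^9z)=\varphi(Rz)$.
- If $z\in A$, then $a^2\varphi(z)\in B$, and $f^3\varphi(z)=Ra^2\varphi(z)=\varphi(az)$. Indeed, the affine maps $Ra^2\varphi$ and $\varphi a$ both take $K,O,E$ to $K,L,F$.
- If $z\in LE$, then $a^2\varphi(z)\in a^2\varphi(KE)=LE$, where $f$ is undefined. ∎

The *itinerary* of a point is the sequence of triangles $A,B$ visited by its forward $f$-orbit. Lemma 1 leaves two possibilities for a point $z$ whose forward orbit never stops.

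**(i)** $z\in\varphi(\gamma)$. This octagon misses $B$ and is $a$-invariant by (1). So the itinerary is $AAA\dots$ and $f^8z=z$.

**(ii)** $z=f^i\varphi(w)$, where $i\in\{0,1,2\}$ and the forward orbit of $w\in D$ never stops. Then $z$ is periodic if and only if $w$ is, and in that case $\operatorname{per}(z)=3\operatorname{per}(w)$. The itinerary of $\varphi(w)$ comes from that of $w$ by the substitution
$$\sigma:\quad A\mapsto AAB,\qquad B\mapsto AAA.$$

**Lemma 2.** *If $z$ is $f$-periodic, there is a number $t=3^n$ such that $t\mid\operatorname{per}(z)\mid 8t$ and the itinerary of $z$ repeats after $t$ steps.*

*Proof.* Use induction on the period. In case (i) take $t=1$. In case (ii) take three times the number that serves for $w$. ∎

**Lemma 3.** *The set $X$ of nonperiodic points of $D$ whose forward $f$-orbits never stop has measure zero.*

*Proof.* The set $X$ is Borel and bounded. By (i) and (ii),
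$$X\subset\varphi(X)\cup a\varphi(X)\cup a^2\varphi(X).$$
Hence $\operatorname{area}X\le3\lambda^2\operatorname{area}X$, and $3\lambda^2<1$. ∎

**Lemma 4.** *The point $z_*=\frac13(2,\ \sqrt2-2)$ is aperiodic for $f$.*

*Proof.* Put $w_*=\frac13(2-\sqrt2,\ -2)$. Then $z_*\in A$, $w_*\in B$ and $R^6z_*=-\frac13(2\sqrt2,\ 2+\sqrt2)$. Substitution gives
$$z_*=\varphi(w_*),\qquad w_*=\varphi(R^6z_*)=f^2\varphi(z_*).$$
Suppose $z_*$ has at least $j\ge0$ forward iterates. By Lemma 1, $w_*$ has at least $3j$, and so $z_*$ has at least $9j+2$. Likewise, $j$ backward iterates of $z_*$ give $3j+2$ for $w_*$ and then $9j+6$ for $z_*$. Thus all iterates of $z_*$ exist.

If $z_*$ were periodic, (ii) would give $\operatorname{per}(z_*)=3\operatorname{per}(w_*)=9\operatorname{per}(z_*)$, which is impossible. ∎

We now pass from the dart to the whole plane. Let $S$ be the part of the strip $|y|<1$ to the right of $\gamma$, and let
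$$H=S\cap V=\{x>1,\ |y|<1\}.$$
The lines $x=1,3,5,\dots$ cut $S$ into $D$ and the rhombi $Q+ke$, $k\ge1$.

**Definition 5.** For $p=z+ke\in S$, with $z\in Q$ and $k\ge0$, put $k(p)=k$ and $Pp=Rz+ke$. On the cutting lines $P$ is undefined.

Thus $P$ turns each rhombus about its centre. In particular, it turns each octagon $\gamma+ke$, $k\ge1$, within itself. Every other point of its domain has a unique expression
$$z^+=me+z\quad\text{or}\quad z^-=(m+1)e-z,\qquad z\in D,\ m\ge0.$$
For fixed $m$, the definitions give $k(z^+)=m$, $k(z^-)=m+1$, and
$$P(z^\pm)=(fz)^\mp\ \text{ if } z\in A,\qquad P(z^\pm)=(fz)^\pm\ \text{ if } z\in B. \tag{2}$$
If $z\in LE$, then $Rz$ lies inside the segment $KF$, so $P(z^\pm)$ is a point of $S$ on the line $x=2m+1$. Consequently $P$ takes values in $S$, and the forward $P$-orbit of $z^\pm$ stops if and only if the forward $f$-orbit of $z$ does.

To compare $P$ with $T$, let $p=z+ke$ be as in Definition 5. The points $p-j(2,2)$ lie in $V$ for $0\le j<k$. Since $T$ commutes with $-\mathrm{id}$,
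$$T^jp=(-1)^j\bigl(p-j(2,2)\bigr),\qquad 0\le j\le k. \tag{3}$$
For $j=k$ the bracket is $z-(0,2k)$, which $R$ takes to $Rz+ke$. Hence
$$T^{k(p)}p=R^{\,4k(p)-1}Pp. \tag{4}$$

**Lemma 5.**

1. *Every non-boundary point of $T$ has the form $R^iT^jp$, where $p\in H$ and the forward $P$-orbit of $p$ never stops.*
2. *Let $p\in H$ be any point whose forward $P$-orbit never stops, and put $N_\ell=\sum_{i=0}^{\ell-1}k(P^ip)$. For $N\ge1$, we have $T^Np=p$ if and only if there is $\ell\ge1$ such that $N=N_\ell$ and*
$$P^\ell p=p,\qquad \ell\equiv4N_\ell\pmod 8. \tag{5}$$

*Proof.* 1. Rotate the point into $V$, and add $(2,2)$ repeatedly until $-1\le y<1$. Each addition stays in $V$ and undoes one step of $-T$, so the resulting point $p$ is not a boundary point. The ray $y=-1$, $x>1$ lies on the edge of the sector $T(-V)=V-(2,2)$, where $T^{-1}$ is undefined. Hence $p\in H$.

By (4), the $P$-orbit of $p$ contains no boundary point of $T$. But every point $q\in S$ on a cutting line $x=2k+1$ is a boundary point. Indeed, (3) still holds for $q$, and it puts $(-1)^kT^kq$ on the edge $x=1$ of $V$, where $T$ is undefined. So the $P$-orbit of $p$ never stops.

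2. By (4), $T^{N_\ell}p=R^{4N_\ell-\ell}P^\ell p$. This proves that (5) is sufficient.

For necessity, note that $N_\ell\to\infty$. Indeed, $k$ vanishes only on $D$, where $P=R$, and no $R$-orbit stays in $D$ because $R^4D=-D$. Given $N$, choose $\ell$ with $N_\ell\le N<N_{\ell+1}$. By (3),
$$T^Np=R^{4N-\ell}\bigl(P^\ell p-(N-N_\ell)(2,2)\bigr),$$
and the point in brackets lies in $V$. The sectors $R^iV$ are disjoint, so $T^Np=p$ forces $8\mid 4N-\ell$ and forces the bracket to equal $p$. Since $p$ and $P^\ell p$ both have $|y|<1$, this gives $N=N_\ell$ and $P^\ell p=p$. ∎

*Proof of Theorem 1.* Take $m=1$ and
$$p=z_*^+=\tfrac13\,(8,\ \sqrt2-2)\in H.$$
By Lemma 4 and (2), the $P$-orbit of $p$ continues forever in both directions and never returns to $p$. Along it $k$ equals 1 or 2, so by (4) all forward and backward $T$-iterates of $p$ exist. By Lemma 5, $p$ is not $T$-periodic. ∎

*Proof of Theorems 2 and 3.* By Lemma 5, it suffices to consider the points $p\in H$ whose forward $P$-orbits never stop.

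Suppose first that $p\in\gamma+ke$ with $k\ge1$; an example is $p=ke$. Then $P^8p=p$ and $N_\ell=k\ell$. As $4k-1$ is odd, (5) holds exactly when $8\mid\ell$. So the $T$-period of $p$ is $8k$.

Otherwise $p=z^\pm$, where either $z\in X$ or $z$ is $f$-periodic. Suppose $z$ is periodic, and take $t$ from Lemma 2. By (2), the sign changes exactly at the letters $A$ of the itinerary. The signs, and with them the numbers $k(P^ip)$, therefore repeat after $2t$ steps. Thus $N_{2tj}=jN_{2t}$ for all $j\ge1$, and $\ell=8t$ satisfies (5).

Conversely, (5) implies $t\mid\ell$ and $4\mid\ell$. As $t$ is odd, $4t\mid\ell$, so $N_\ell$ is even. Then (5) gives $8\mid\ell$, and hence $8t\mid\ell$. So $p$ is $T$-periodic with
$$\operatorname{per}(p)=N_{8t}=4N_{2t}. \tag{6}$$

It follows that the aperiodic points of $T$ lie in countably many congruent copies of $X$, which are null by Lemma 3. The boundary points lie on countably many lines. This proves Theorem 2.

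We have also shown that every period is divisible by 4, and that every $8k$, $k\ge1$, occurs. Finally, take $p=c^-\in H$ for any $m\ge0$. The point $c\in A$ is fixed by $f$, so $t=1$ and the signs alternate. Hence $N_2=2m+1$, and (6) gives the period $8m+4$. This proves Theorem 3. ∎

**Remark 1.** Formula (6) also gives the individual periods. Let $p=z^\pm$ and $t=3^n$ be as above, and let $s_i=\pm1$ be the sign of $P^ip$. Then
$$\operatorname{per}(p)=4(2m+1)t-2\sum_{i=0}^{2t-1}s_i.$$
Up to a shift, the itinerary repeats the word $u_n=\sigma^n(A)$. We have $u_0=A$, $u_1=AAB$ and $u_{n+2}=u_{n+1}^2u_n^3$. So $u_n$ contains an odd number of letters $A$ exactly when $n$ is even, and in that case the signs along $u_n^2$ cancel.

For odd $n$, the recursion now shows that the sum of signs along $u_{n+2}$ is three times that along $u_n$. Along $u_1$ the sum is $\pm1$. Therefore
$$\operatorname{per}(p)=\begin{cases}4(2m+1)\,9^j, & n=2j,\\ 12(2m+1)\,9^j\pm4\cdot3^j, & n=2j+1.\end{cases}$$
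For $m=0$ this is the first family in [8, Theorem 3].

**Remark 2.** The period 12 can be checked without the lemmas. The distinct points
$$p_0=(4-\sqrt2,\ \sqrt2-2),\qquad p_1=(2+\sqrt2,\ 2-\sqrt2),\qquad p_2=(\sqrt2,\ -\sqrt2)$$
lie in $V$, and $R^3(x,y)=(-y,\ x-\sqrt2\,y)$. Substitution gives $Tp_0=R^3p_1$, $Tp_1=R^4p_2$ and $Tp_2=R^3p_0$. Thus the orbit of $p_0$ first reaches a rotated copy of $p_0$ at $T^3p_0=R^2p_0$. Since $R^2$ has order 4, the period is 12.
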